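\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\g{\gamma}
\def\e{\epsilon}
\def\p{\partial}
\def\oo{\infty}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\mcA{\mathcal{A}}
\def\mcB{\mathcal{B}}
\def\mcC{\mathcal{C}}
\def\mcE{\mathcal{E}}
\def\mcH{\mathcal{H}}
\def\mcN{\mathcal{N}}
\def\mcP{\mathcal{P}}
\def\mcR{\mathcal{R}}
\def\bP{\mathbf{P}}
\def\bT{\mathbf{T}}
\def\Ric{\operatorname{Ric}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp Trace Inequalities and the Weyl Tensor]{Sharp Higher Order Sobolev Trace Inequalities on Arbitrary Poincar\'e-Einstein Manifolds and the Optimal Weyl Curvature Term}
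\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flynn, Lu and Yang bounded the higher order Dirichlet energy of a Poincar\'e-Einstein manifold $X^{n+1}$ from below by the fractional GJMS energies of the traces, for noninteger $\g<\frac n2$ and under a spectral assumption. They deduced sharp Sobolev trace inequalities on the ball. We prove Sobolev trace inequalities with the constants of the ball on every Poincar\'e-Einstein manifold, for every $0<\g<\frac n2$ and with no spectral assumption. The leading remainder is a Weyl curvature term, whose best constant we compute. We also extend the energy inequality to integer orders and to orders beyond $\frac n2$, and determine exactly when it holds. In particular, the original spectral assumption has to be amended for $\g>2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

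For $0<\nu<\frac n2$, the fractional Laplacian on $\R^n$ satisfies Lieb's sharp inequality \cite{Lieb}
\begin{equation}\label{eq:lieb}
S_{n,\nu}\|f\|_{L^{p_\nu}}^2\le\int_{\R^n} f(-\Delta)^\nu f\,dx,\qquad p_\nu=\frac{2n}{n-2\nu},\qquad S_{n,\nu}=\frac{\Gamma(\frac n2+\nu)}{\Gamma(\frac n2-\nu)}|S^n|^{\frac{2\nu}n}.
\end{equation}
When $\nu<1$, the extension theorem of Caffarelli-Silvestre \cite{CS} identifies the right side, up to a constant, with the least weighted Dirichlet energy of an extension of $f$ to the halfspace. This turns \eqref{eq:lieb} into a sharp trace inequality. Higher order analogues on the ball and the halfspace were found by Ache-Chang \cite{AC}, Q. Yang \cite{Yang} and Case \cite{Case20}, among others.

On a Poincar\'e-Einstein manifold $(X^{n+1},M^n,g_+)$, the role of $(-\Delta)^\nu$ is played by the fractional GJMS operator $P_\nu$ of Graham-Zworski \cite{GZ}, which has order $2\nu$. Here the extension theorem is due to Chang-Gonz\'alez \cite{CG} and Case-Chang \cite{CC}, and energy inequalities of low order are due to Case \cite{Case17} and Case-Luo \cite{CL}. Flynn-Lu-Yang \cite{FLY} treated all noninteger orders below $\frac n2$.

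To describe their result, fix a metric $h$ in the conformal infinity, with geodesic defining function $r$. Let $\N=\{1,2,\dots\}$. For $\g>0$ put $k=\lfloor\g\rfloor+1$ and
\[
A=-\Delta_+-\frac{n^2}4,\qquad q(z)=\prod_{j=0}^{k-1}\big(z+(\g-2j)^2\big),\qquad \mcN_\g=\{|\g-2j|:0\le j<k\}\setminus\{0\}.
\]
The weighted GJMS operator is $L_{2k}=r^{-\frac n2+\g-2k}\circ q(A)\circ r^{\frac n2-\g}$. It acts on a space $\mcC^{2\g}$ which carries boundary operators $B_{\g\pm\nu}^{2\g}$, $\nu\in\mcN_\g$; see Section \ref{sec:boundary}. Throughout we write
\[
u=r^{\frac n2-\g}U,\qquad f_\nu=B^{2\g}_{\g-\nu}U,
\]
and we call the $f_\nu$ the traces of $U$. The Dirichlet energy is
\begin{equation}\label{eq:energy}
\mcE_{2\g}(U)=\int_Xu\,q(A)u\,dvol_{g_+}-\sum_{\nu\in\mcN_\g}2\nu q'(-\nu^2)\int_Mf_\nu\,B^{2\g}_{\g+\nu}U\,dvol_h.
\end{equation}
We also need the positive constants
\[
\varsigma_\nu=2^{1-2\nu}\frac{|\Gamma(1-\nu)\,q'(-\nu^2)|}{\Gamma(\nu)}\quad\text{if }\g\notin\N,\qquad
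\varsigma_\nu=4^{1-\nu}\frac{\nu\,|q''(-\nu^2)|}{\Gamma(\nu)^2}\quad\text{if }\g\in\N.
\]
In this normalization, \cite[Theorem 1.4]{FLY} is stated as follows.

\begin{theoremalph}\label{thm:FLY}
Let $\g\in(0,\frac n2)\setminus\N$ and suppose $\lambda_1(-\Delta_+)>\frac{n^2}4-(2\lfloor\g\rfloor-\g)^2$. Then
\begin{equation}\label{eq:trace}
\mcE_{2\g}(U)\ge\sum_{\nu\in\mcN_\g}\varsigma_\nu\int_Mf_\nu P_\nu f_\nu\,dvol_h,
\end{equation}
with equality if and only if $L_{2k}U=0$.
\end{theoremalph}

On the ball, \eqref{eq:trace} and Beckner's inequality \cite{Beckner} give the sharp Sobolev trace inequality $\mcE_{2\g}(U)\ge\sum\varsigma_\nu S_{n,\nu}\|f_\nu\|^2_{L^{p_\nu}}$. Apart from the ball and the halfspace, no bound for the critical norms of the traces is obtained in \cite{FLY}.

On a curved manifold such a bound needs a remainder, and it is a classical problem to keep the exact Euclidean constant while making the remainder as small as possible. The exact constant was reached by Hebey-Vaugon \cite{HV} for the first order Sobolev inequality, by Li-Zhu \cite{LZ} for the first order trace inequality, and by Jin-Xiong \cite{JX} for weighted trace inequalities with $\g\in(0,1)$. For higher integer orders on closed manifolds, see Carletti \cite{Carletti}, Zeitler \cite{Zeitler} and Carletti-Robert \cite{CR}. The closest model for our work is the following theorem of Li-Ricciardi \cite{LR} on the conformal Laplacian $P_1$.

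\begin{theoremalph}
On a closed manifold of dimension $n\ge6$ there holds
\[
S_{n,1}\|f\|^2_{L^{p_1}}\le\int_MfP_1f\,dvol_h+C\|f\|^2_{L^{2n/(n+2)}}.
\]
The exponent $\frac{2n}{n+2}$ cannot be lowered unless $M$ is locally conformally flat.
\end{theoremalph}

We now state our results. The first extends the range of Theorem \ref{thm:FLY} and gives the exact hypothesis. For $\g\notin\N$, the definition of the operators $P_\nu$ in \eqref{eq:trace} presupposes
\begin{equation}\label{eq:nonres}
-\nu^2\notin\sigma(A)\quad\text{for all }\nu\in\mcN_\g.
\end{equation}

\begin{theorem}\label{thm:energy}
Let $(X^{n+1},M^n,g_+)$ be a Poincar\'e-Einstein manifold and let $\g>0$, $\g\notin\frac n2+\N$.
\begin{enumerate}
\item Assume \eqref{eq:nonres}. Then \eqref{eq:trace} holds for all $U\in\mcC^{2\g}$ if and only if $q\ge0$ on $\sigma(A)$. In that case the right side is the infimum of $\mcE_{2\g}$ over all functions with the given traces, and equality holds if and only if $L_{2k}U=0$. Otherwise this infimum is $-\oo$.
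\item If $\g$ is an odd integer, then \eqref{eq:trace} holds with no spectral assumption.
\end{enumerate}
\end{theorem}

At the excluded orders, the construction of $P_\g$ meets the odd or logarithmic terms of the metric, and $P_\g$ is not defined in general; see \cite{GH} for even $n$. The condition $q\ge0$ follows from the hypothesis of Theorem \ref{thm:FLY} when $\g<2$. For $\g>2$ it need not, and Proposition \ref{prop:example} gives a hyperbolic manifold on which Theorem \ref{thm:FLY} fails as stated. This does not affect the results of \cite{FLY} on the ball.

Our main result carries the sharp Sobolev trace inequality from the ball to every Poincar\'e-Einstein manifold. Let $W$ be the Weyl tensor of $h$, with $|W|^2=W_{ijkl}W^{ijkl}$, and let $\Lambda=(1-\Delta_h)^{1/2}$. Put $\kappa_{n,\nu}=0$ if $n<2\nu+4$, and
\begin{equation}\label{eq:kappa}
\kappa_{n,\nu}=\frac{\nu\big[48(\nu^2-1)(\nu^2-4)+5n(n-4)(3n^2-12n+20-8\nu^2)\big]}{2880\,n(n-1)(n-3)}\quad\text{if }n\ge2\nu+4.
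\end{equation}
The number \eqref{eq:kappa} is positive, as we check in Section \ref{sec:weyl}.

\begin{theorem}\label{thm:sobolev}
Let $(X^{n+1},M^n,g_+)$ be any Poincar\'e-Einstein manifold and let $0<\g<\frac n2$. There are a compact set $K\subset X$ and a constant $C$ such that, for all $U\in\mcC^{2\g}$,
\begin{equation}\label{eq:main}
\begin{aligned}
\sum_{\nu\in\mcN_\g}\varsigma_\nu S_{n,\nu}\|f_\nu\|^2_{L^{p_\nu}(M)}\le{}&\mcE_{2\g}(U)+\sum_{\nu\in\mcN_\g}\varsigma_\nu\kappa_{n,\nu}\int_M|W|^2\,|\Lambda^{\nu-2}f_\nu|^2\,dvol_h\\
&+C\sum_{\nu\in\mcN_\g}\|f_\nu\|^2_{H^{\nu-3}(M)}+C\|U\|^2_{L^2(K)}.
\end{aligned}
\end{equation}
Moreover:
\begin{enumerate}
\item None of the constants $S_{n,\nu}$ can be increased, for any $C$ and $K$.
\item If $n\ge2\nu+4$, then $\kappa_{n,\nu}|W|^2$ cannot be replaced by a continuous function which is smaller at some point, even if $H^{\nu-3}$ is replaced by $H^t$ for some $t<\nu-2$.
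\item If $n<2\nu+6$, or if $M$ is locally conformally flat, then $H^{\nu-3}$ can be replaced by $H^t$ for any $t\in\R$.
\item Under \eqref{eq:nonres}, the term $\|U\|^2_{L^2(K)}$ can be omitted if and only if $q\ge0$ on $\sigma(A)$.
\end{enumerate}
\end{theorem}

\begin{remark}
If the conformal infinity has nonnegative Yamabe constant, then $A\ge0$ by \cite{Lee}. In that case \eqref{eq:trace} holds in the whole range of Theorem \ref{thm:energy}, and \eqref{eq:main} holds without the interior term. We do not determine whether the index $\nu-3$ is optimal in the cases not covered by (3).
\end{remark}

The proof of \eqref{eq:main} splits a concentrating sequence into a standard bubble and a remainder, as in \cite{LR}. Since $P_\nu$ is nonlocal and no maximum principle is available, we use no Euler-Lagrange equation and no pointwise blow-up estimates. They are replaced by the stability inequality of Bianchi-Egnell \cite{BE} and Chen-Frank-Weth \cite{CFW}. The Weyl term in the energy of a bubble was found by Aubin \cite{Aubin} for $\nu=1$, Esposito-Robert \cite{ER} for $\nu=2$ and Mazumdar-V\'etois \cite{MV} for integer $\nu$. Related expansions for $\nu\in(0,1)$ and $\nu\in(1,2)$ are in \cite{KMW} and \cite{NSS}. We compute the term for every $\nu$ by reducing to a Ricci flat metric.

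\subsection{Application to $L^2$ Remainders}

Theorem \ref{thm:sobolev} decides when the traces need only enter the remainder through their $L^2$ norms.

\begin{corollary}\label{cor:L2}
Let $0<\g<\frac n2$. An inequality
\[
\sum_{\nu\in\mcN_\g}\varsigma_\nu S_{n,\nu}\|f_\nu\|^2_{L^{p_\nu}}\le\mcE_{2\g}(U)+C\sum_{\nu\in\mcN_\g}\|f_\nu\|^2_{L^2(M)}+C\|U\|^2_{L^2(K)}
\]
holds for some $C$ and $K$ if and only if $M$ is locally conformally flat or $\mcN_\g\cap(2,\frac n2-2]=\emptyset$.
\end{corollary}

\subsection{Outline of Paper}

Section \ref{sec:prelim} collects background material, and Section \ref{sec:boundary} defines the boundary operators in the full range of $\g$. In Section \ref{sec:scattering} we prove the integral identity behind Theorem \ref{thm:energy} and isolate the local part of $P_\nu$. Section \ref{sec:weyl} computes the energy of a bubble. The main results are proved in Section \ref{sec:proofs}, and Section \ref{sec:spectral} discusses the spectral condition.

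\section{Preliminaries}\label{sec:prelim}

Let $n\ge3$. All functions are real valued. By a Poincar\'e-Einstein manifold we mean the interior $X$ of a compact connected manifold with boundary $M$, with a $C^2$ conformally compact metric $g_+$ which has smooth conformal infinity and satisfies $\Ric=-ng_+$. By \cite{CDLS} and \cite[Chapter 4]{FG}, near $M$ we may write
\[
g_+=r^{-2}(dr^2+h_r),\qquad h_r\sim\sum_{l,m}r^l(\log r)^mh_{l,m}.
\]
The terms with $l<n$ have $l$ even and $m=0$. They are natural tensors of $h$, and for $l>0$ they vanish if $h$ is Ricci flat. For odd $n$ there are no logarithms, and $h_{n,0}$ is trace free. For even $n$ only even $l$ occur, and the first logarithmic term is $r^n\log r\,h_{n,1}$ with $h_{n,1}$ trace free. Consequently, in
\begin{equation}\label{eq:A}
r^{-\frac n2}Ar^{\frac n2}=-(r\p_r)^2-r^2\Delta_{h_r}-\tfrac12\operatorname{tr}_{h_r}(r\p_rh_r)\,(r\p_r+\tfrac n2),
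\end{equation}
odd powers and logarithms appear no earlier than at order $r^{n+2}$. We extend $r$ to a smooth positive function on $X$.

Let $\mcA^\beta$ be the space of $u\in C^\oo(X)$ such that $r^{-\frac n2-\beta}u$ remains bounded near $M$ after any number of applications of $r\p_r$ and of vector fields on $M$. Put $\mcA^{>\beta}=\bigcup_{\beta'>\beta}\mcA^{\beta'}$ and $\mcA^\oo=\bigcap_\beta\mcA^\beta$. These spaces are preserved by $A$. If $\alpha+\beta>0$, the product of elements of $\mcA^\alpha$ and $\mcA^\beta$ is integrable, and $A$ may be moved from one factor to the other. Since $X$ is complete, $C_c^\oo(X)$ is a core for every power of $A$ \cite{Chernoff}, and $\mcA^{>0}$ lies in the domain of every power. The essential spectrum of $A$ is $[0,\oo)$ \cite{MM}. We omit volume elements and write $\gen{\cdot,\cdot}$ for the $L^2$ product on $M$ or $\R^n$.

Green's formula on $\{r\ge\e\}$ shows that, for $v\in r^{\frac n2-\nu}f+\mcA^{>-\nu}$ and $w\in r^{\frac n2+\nu}g+\mcA^{>\nu}$,
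\begin{equation}\label{eq:green}
\int_Xv(A+\nu^2)w-\int_Xw(A+\nu^2)v=2\nu\gen{f,g}.
\end{equation}
Let $\chi_\e=\chi(\log r/\log\e)$, where $\chi=1$ on $(-\oo,1]$ and $\chi=0$ on $[2,\oo)$. If $w\in\mcA^0$ and $Aw\in\mcA^{>0}$, then
\begin{equation}\label{eq:cutoff}
\int_XwAw=\lim_{\e\to0}\int_X\chi_\e w\,A(\chi_\e w),
\end{equation}
because $\int_X|\nabla\chi_\e|^2w^2=O(1/|\log\e|)$.

\begin{lemma}\label{lem:sharp}
There is $\Theta\in C_c^\oo(X)$ such that $A^\sharp=A+\Theta$ satisfies $\int_XwA^\sharp w\ge c_K\|w\|^2_{H^1(K)}$, with $c_K>0$, for every compact domain $K\subset X$ and every $w$ as in \eqref{eq:cutoff}. In particular, $A^\sharp\ge0$.
\end{lemma}

\begin{proof}
Take a smooth $\phi>0$ equal to $r^{\frac n2}(1-r)$ near $M$. By \eqref{eq:A}, $A\phi=r^{\frac n2}(r+O(r^2))$, so we can choose $\Theta$ with $A^\sharp\phi>0$ on $X$. For $w\in C_c^\oo(X)$,
\[
\int_XwA^\sharp w=\int_X\phi^2|\nabla(w/\phi)|^2+\int_X\frac{A^\sharp\phi}\phi w^2.
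\]
The general case follows from \eqref{eq:cutoff}.
\end{proof}

Sections \ref{sec:boundary}--\ref{sec:weyl} apply without change to $A^\sharp$, and we mark the resulting objects with $\sharp$.

Lastly, let $V_\e(x)=\big(\e/(\e^2+|x|^2)\big)^{\frac n2-\nu}$ and $\|g\|^2_{\dot H^\nu}=\gen{g,(-\Delta)^\nu g}$. We will use the following theorem from \cite{CFW}.

\begin{theoremalph}\label{thm:CFW}
For $0<\nu<\frac n2$ there is $c>0$ such that, for all $g\in\dot H^\nu(\R^n)$,
\[
\|g\|^2_{\dot H^\nu}-S_{n,\nu}\|g\|^2_{L^{p_\nu}}\ge c\inf_{\alpha\in\R,\ \e>0,\ z\in\R^n}\|g-\alpha V_\e(\cdot-z)\|^2_{\dot H^\nu}.
\]
\end{theoremalph}

\section{Boundary Operators}\label{sec:boundary}

We define the boundary operators by means of formal solutions. Let $\beta\in\R$ with $-\beta\notin\frac n2+\N$, and let $f\in C^\oo(M)$. We look for a formal solution $r^{\frac n2+\beta}(f+O(r^2))$ of $(A+\beta^2)v=0$. By \eqref{eq:A}, its terms of relative order $r^l$ are found by dividing by $\beta^2-(\beta+l)^2$. Only even $l$ occur, together with odd $l\ge n+2$ when $n$ is odd. Hence there is no obstruction unless $-\beta\in\N$. We write $F_\beta f$ for a function with the resulting expansion, so that $(A+\beta^2)F_\beta f\in\mcA^\oo$.

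If $\beta=-\nu$ with $\nu\in\N$, there is an obstruction at $l=2\nu$, and no logarithm has appeared up to that order. We set the coefficient of $r^{\frac n2+\nu}$ equal to zero and continue the series so that
\begin{equation}\label{eq:gjms}
(A+\nu^2)F_{-\nu}f=c_\nu F_\nu P_\nu f\mod\mcA^\oo,\qquad c_\nu=(-1)^{\nu-1}4^{1-\nu}\Gamma(\nu)^{-2}.
\end{equation}
This defines a differential operator $P_\nu$ with leading term $(-\Delta_h)^\nu$. For $\nu\le\frac n2$ it is the GJMS operator \cite[Section 4]{GZ}.

Now let $\g>0$ with $\g\notin\frac n2+\N$; then no $\nu\in\mcN_\g$ lies in $\frac n2+\N$. We say that $U\in\mcC^{2\g}$ if
\begin{equation}\label{eq:space}
u=r^{\frac n2-\g}U=\sum_{\beta\in\{\pm(\g-2j)\,:\,0\le j<k\}}F_\beta\big(B^{2\g}_{\g+\beta}U\big)\mod\mcA^{>\g}
\end{equation}
for some functions $B^{2\g}_{\g+\beta}U\in C^\oo(M)$. These functions are determined by $U$, successively in increasing order of $\beta$, and they are the same for $A$ and $A^\sharp$. We have $u\in\mcA^{-\g}$ and $q(A)u\in\mcA^{>\g}$, so the integrals in \eqref{eq:energy} converge. For $\g\in\N$ this uses the fact that each $-\nu^2$ is a double root of $q$. For the same reason the boundary terms in \eqref{eq:energy} then vanish.

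\begin{remark}
If $\g<\frac n2$, then \eqref{eq:space} says that $U\in C^\oo_{\rm even}+r^{2(\g-\lfloor\g\rfloor)}C^\oo_{\rm even}$, up to terms vanishing to order greater than $2\g$. If also $\g\notin\N$, the $f_\nu$ are the traces of \cite{FLY}, and \eqref{eq:identity} below is the identity \cite[Theorem 5.2]{FLY}. So the two energies agree, apart from powers of $2$ in the constants printed there.
\end{remark}

\section{Dirichlet Problem and Scattering}\label{sec:scattering}

Let $\nu>0$ with $\nu\notin\frac n2+\N$ and $-\nu^2\notin\sigma(A)$, and put $R_\nu=(A+\nu^2)^{-1}$. We use the standard fact \cite{MM,GZ} that, for $\beta>0$ and $e\in\mcA^\beta$, there is $g\in C^\oo(M)$ with
\begin{equation}\label{eq:resolvent}
R_\nu e\in F_\nu g+\mcA^{\beta'}\quad\text{for all }\beta'<\beta.
\end{equation}
Logarithms in $h_r$ do not affect this. Indeed, elliptic regularity and difference quotients along $M$ give $R_\nu e\in\mcA^0$, and the expansion follows by repeatedly integrating \eqref{eq:A} as an ordinary differential equation in $r$.

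The solution of the Dirichlet problem for $A+\nu^2$ is
\[
\mcP_\nu f=F_{-\nu}f-R_\nu(A+\nu^2)F_{-\nu}f\in F_{-\nu}f+\mcA^{>0}.
\]
For $\nu\notin\N$, the fractional GJMS operator is defined by
\begin{equation}\label{eq:scattering}
\mcP_\nu f=F_{-\nu}f+d_\nu^{-1}F_\nu P_\nu f\mod\mcA^\oo,\qquad d_\nu=4^\nu\Gamma(\nu)/\Gamma(-\nu).
\end{equation}
For every $\nu<\frac n2$, the operator $P_\nu$ is symmetric, and the operator belonging to $e^{2\tau}h$ is $e^{-(\frac n2+\nu)\tau}P_\nu e^{(\frac n2-\nu)\tau}$; see \cite{GZ}. For compact $K\subset X$ and all $t\in\R$ we have
\begin{equation}\label{eq:interior}
\|\mcP_\nu f\|_{L^2(K)}\le C\|f\|_{H^t(M)}.
\end{equation}
To see this, let $e\in L^2(K)$. Applying \eqref{eq:resolvent} to a cutoff of $R_\nu e$, we find that $R_\nu e$ has a smooth leading coefficient $g_e$, and \eqref{eq:green} gives $\int_Xe\,\mcP_\nu f=2\nu\gen{f,g_e}$. By this formula the map $e\mapsto g_e\in H^{-t}(M)$ has closed graph, and \eqref{eq:interior} follows by duality.

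\subsection*{Main Integral Identity}
Under \eqref{eq:nonres}, put $\tilde u=\sum_{\nu\in\mcN_\g}\mcP_\nu f_\nu$. If $\g\in\N$, write
\[
q(z)=z^\iota s(z)^2,\qquad s(z)=\prod_{\nu\in\mcN_\g}(z+\nu^2),
\]
where $\iota=0$ for odd $\g$ and $\iota=1$ for even $\g$.

\begin{proposition}\label{prop:identity}
Let $\g\notin\frac n2+\N$, and assume \eqref{eq:nonres} if $\g\notin\N$. Then
\begin{equation}\label{eq:identity}
\mcE_{2\g}(U)=\mcR(U)+\sum_{\nu\in\mcN_\g}\varsigma_\nu\gen{f_\nu,P_\nu f_\nu},
\end{equation}
where
\[
\mcR(U)=\int_X(u-\tilde u)\,q(A)(u-\tilde u)\ \text{ if }\g\notin\N,\qquad
\mcR(U)=\int_Xs(A)u\cdot A^\iota s(A)u\ \text{ if }\g\in\N.
\]
Under \eqref{eq:nonres}, given smooth traces and a compact $K\subset X$, there are $U\in\mcC^{2\g}$ with these traces such that $u=\tilde u$ on $K$ and $|\mcR(U)|$ is arbitrarily small.
\end{proposition}

\begin{proof}
\textbf{Case 1: $\g\notin\N$.} Let $u_0=u-\tilde u\in\mcA^{>0}$ and $q_\nu(z)=q(z)/(z+\nu^2)$. By \eqref{eq:space} and \eqref{eq:scattering},
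\[
q_\nu(A)u_0=q'(-\nu^2)\,F_\nu\big(B^{2\g}_{\g+\nu}U-d_\nu^{-1}P_\nu f_\nu\big)\mod\mcA^{>\g}.
\]
Apply \eqref{eq:green} with $v=\mcP_\nu f_\nu$ and $w=q_\nu(A)u_0$. Since $q(A)u=q(A)u_0$, we get
\[
\int_Xu\,q(A)u=\mcR(U)+\sum_\nu2\nu q'(-\nu^2)\gen{f_\nu,B^{2\g}_{\g+\nu}U-d_\nu^{-1}P_\nu f_\nu}.
\]
Now $-2\nu d_\nu^{-1}=2^{1-2\nu}\Gamma(1-\nu)/\Gamma(\nu)$. Each interval $(j,j+1)$ with $0\le j<k$ contains exactly one $\nu\in\mcN_\g$, and for this $\nu$ both $\Gamma(1-\nu)$ and $q'(-\nu^2)$ have the sign $(-1)^j$. This proves \eqref{eq:identity}. For the last assertion take $u=\tilde u$.

\textbf{Case 2: $\g\in\N$.} Let $y=A^\iota s(A)u$ and $s_\nu(z)=s(z)/(z+\nu^2)$. By \eqref{eq:gjms}, modulo $\mcA^{>\g}$,
\[
y=\sum_\nu(-\nu^2)^\iota s'(-\nu^2)c_\nu F_\nu P_\nu f_\nu,\qquad s_\nu(A)y=\tfrac12q''(-\nu^2)c_\nu F_\nu P_\nu f_\nu.
\]
Apply \eqref{eq:green} with $v=F_{-\nu}f_\nu$ and $w=s_\nu(A)y$. Both $(A+\nu^2)v$ and $y$ lie in $\mcA^{>0}$, so $s_\nu(A)$ can then be moved across, and
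\[
\int_Xv\,s(A)y=\int_Xy\,s(A)v+\nu c_\nu q''(-\nu^2)\gen{f_\nu,P_\nu f_\nu}.
\]
The function $u-\sum F_{-\nu}f_\nu$ lies in $\mcA^0$ and produces no boundary term. Both $c_\nu$ and $q''(-\nu^2)$ have the sign $(-1)^\iota$, so summing gives \eqref{eq:identity}.

For the last assertion, write $\tilde u=\sum F_{-\nu}f_\nu+u_1$ with $u_1\in\mcA^{>0}$, and take $u=\sum F_{-\nu}f_\nu+\chi_\e u_1$. Then $s(A)u=s(A)((\chi_\e-1)u_1)$ tends to zero in $H^2(X)$ as $\e\to0$.
\end{proof}

\subsection*{The Local Part of $P_\nu$}
A natural differential operator has weight $2i$ if it is multiplied by $c^{-2i}$ when $h$ is replaced by $c^2h$. Powers of $-\Delta_h$ are taken to vanish on locally constant functions.

\begin{proposition}\label{prop:local}
Let $0<\nu<\frac n2$. There are finitely many natural differential operators $D_i$, depending only on $n$ and $\nu$, with the following properties. Each $D_i$ has weight $2i$ and order less than $2i$, and vanishes for Ricci flat metrics. Whenever $P_\nu$ is defined, the operator
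\[
P^0=(-\Delta_h)^\nu+\sum_{i\ge1}D_i(-\Delta_h)^{\nu-i}
\]
satisfies
\begin{equation}\label{eq:local}
|\gen{f',(P_\nu-P^0)f}|\le C_s\|f\|_{H^s}\|f'\|_{H^s}\quad\text{for every }s>\nu-\tfrac n2.
\end{equation}
\end{proposition}

\begin{proof}
For $\nu\in\N$ this is clear from \eqref{eq:gjms}, so let $\nu\notin\N$. As $P_\nu$ is symmetric and preserves $C^\oo(M)$, we may assume that $f$ and $f'$ are orthogonal to the locally constant functions. Put $\Omega=(-\Delta_h)^{1/2}$. Write the operator \eqref{eq:A} as $\mcH^0+\mcH^1$, where
\[
\mcH^0=-(r\p_r)^2+r^2\Omega^2+\sum_{j\ge1}r^{2j}(T_j+T_j'\,r\p_r).
\]
The sum is finite. The $T_j,T'_j$ are natural, have weight $2j$ and order less than $2j$, and vanish for Ricci flat metrics. The operator $\mcH^1$ is a polynomial of degree two in $r\p_r$ and $r\nabla$ with coefficients in $r^{-\frac n2}\mcA^\beta$ for every $\beta<n$.

\textbf{Step 1: an approximate solution.} Let $\mcB_i$ be the space of smooth functions on $(0,\oo)$ which decrease rapidly at infinity with all derivatives, and which near $0$ have the form $t^{2i-\nu}b_1(t^2)+t^\nu b_2(t^2)$ with $b_1,b_2$ smooth. For $i\ge1$, the Bessel operator $\mathcal L=-(t\p_t)^2+\nu^2+t^2$ satisfies
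\begin{equation}\label{eq:bessel}
\mathcal L\mcB_i\supset t^2\mcB_{i-1}.
\end{equation}
Indeed, one can solve to infinite order at $0$ because $\nu\notin\N$. The remaining error is removed with the Green kernel $I_\nu(\min(t,t'))K_\nu(\max(t,t'))$.

Call $D\,\Omega^{\nu-2i}b(r\Omega)f$ a \emph{term of level $l$} if $D$ is natural of weight $2i$ and order at most $2i-l$, and $b\in\mcB_i$. Call it an \emph{error term} if moreover $i\ge1$ and $b\in t^2\mcB_{i-1}$. Applying $\mcH^0+\nu^2$ to a term of level $l$ gives
\[
D\,\Omega^{\nu-2i}(\mathcal Lb)(r\Omega)f+[\Omega^2,D]\,\Omega^{\nu-2i-2}(t^2b)(r\Omega)f
\]
plus the contributions of the $T_j,T'_j$. All of these except the first are error terms of level $l+1$.

Start with $\frac{2^{1-\nu}}{\Gamma(\nu)}\Omega^\nu K_\nu(r\Omega)f$, and use \eqref{eq:bessel} to remove the errors level by level. We obtain a finite sum $v$ of terms such that $e^0=(\mcH^0+\nu^2)v$ is a sum of error terms of level $n$. These necessarily have $2i\ge n$. The coefficient of $r^{-\nu}$ in $v$ is $f$. The coefficient of $r^\nu$ is $d_\nu^{-1}P^0f$, for an operator $P^0$ of the stated form. Each $D_i$ is built from at least one $T_j$ or $T'_j$, so it vanishes for Ricci flat metrics.

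\textbf{Step 2: estimates.} By the spectral theorem, a term of level $l$ satisfies
\[
\int_0^\oo\big\|r^cD\,\Omega^{\nu-2i}b(r\Omega)f\big\|^2_{H^m}\frac{dr}r\le C\|f\|^2_{H^{\nu+m-l-c}}\quad\text{if }t^cb\in L^2(dt/t).
\]
It suffices to treat $s=\nu-a$ with $\nu<a<\frac n2$. Fix $c$ with $\nu<c<\min(a,\nu+2)$. The functions $b$ in $e^0$ are $O(t^{n-\nu}+t^{\nu+2})$, and $2a<n$. Hence, with norms in $L^2(dr/r)$ on a collar, the quantities
\[
\|r^av\|_{L^2L^2},\qquad\|r^{-a}\mcH^1v\|_{L^2L^2},\qquad\|r^cv\|_{L^2H^{c-a}},\qquad\|r^{-c}e^0\|_{L^2H^{a-c}}
\]
are all at most $C\|f\|_{H^s}$.

Let $\bar u=\chi(r)r^{\frac n2}v$, where $\chi$ is a cutoff to the collar, and let $e=(A+\nu^2)\bar u\in\mcA^{>\nu}$. Define $\bar u'$ and $e'$ in the same way from $f'$. On the support of $d\chi$ the map $f\mapsto v$ is smoothing. The four bounds therefore give
\[
\Big|\int_X\bar u'e\Big|\le C\|f\|_{H^s}\|f'\|_{H^s},\qquad\|e\|_{L^2(X)}\le C\|f\|_{H^s}.
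\]
The terms of $\bar u$ below order $r^{\frac n2+\nu}$ are forced by the equation, so $\bar u-F_{-\nu}f\in L^2(X)$. It follows that $\mcP_\nu f=\bar u-R_\nu e$. Thus the leading coefficient of $R_\nu e$ is $d_\nu^{-1}(P^0-P_\nu)f$, and by \eqref{eq:green}
\[
2\nu d_\nu^{-1}\gen{f',(P^0-P_\nu)f}=\int_X\bar u'e-\int_Xe'R_\nu e.
\]
Since $R_\nu$ is bounded on $L^2(X)$, this proves \eqref{eq:local}.
\end{proof}

\section{Bubbles and the Weyl Tensor}\label{sec:weyl}

Fix $0<\nu<\frac n2$ and write $p=p_\nu$, $S=S_{n,\nu}$ and $\kappa=\kappa_{n,\nu}$. For $\Phi\in C^\oo(M)$, consider the symmetric classical pseudodifferential operator
\[
T=\tfrac12\big(P^0+(P^0)^*\big)+\Lambda^{\nu-2}\Phi\Lambda^{\nu-2}.
\]

\subsection*{Coordinates and Symbols}
In a chart with $dvol_h=\theta\,dx$, we represent a function $f$ by $g=\theta^{1/p}f$, and $T$ by $\bT=\theta^{1-1/p}T\theta^{-1/p}$. Then $\|f\|_{L^p(M)}=\|g\|_{L^p(\R^n)}$ and $\gen{f,Tf}=\gen{g,\bT g}$. We define $\bP$ from $P^0$ in the same way, and put
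\[
E=\bT-(-\Delta)^\nu,
\]
where $\Delta$ is the Euclidean Laplacian.

By conformal covariance, the representative of $P_\nu$ does not depend on the choice of $h$ in its conformal class. So by \eqref{eq:local}, changing $h$ alters $\bP$ by a classical operator which maps $H^s$ to $H^{-s}$ for all $s>\nu-\frac n2$. Such an operator has order at most $2\nu-n$. For the same reason, $P^0-(P^0)^*$ has order at most $2\nu-n$.

For $y\in M$, choose a conformal metric $h_y$, equal to $h$ at $y$, for which $\Ric$ and its symmetrized first and second covariant derivatives vanish at $y$ \cite[Theorem 5.2]{LP}. By the Bianchi identity, the Laplacian of its scalar curvature also vanishes at $y$. If $M$ is locally conformally flat, we take $h_y$ flat near $y$. Let $x_y$ be normal coordinates for $h_y$ centered at $y$. Locally these choices can be made smoothly in $y$, and all estimates below are locally uniform in $y$.

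In the chart $x_y$, expand each homogeneous term of a symbol in its Taylor series at $x=0$. We give $x^\alpha a(\xi)$ the \emph{weight} $|\alpha|+j$ if $a$ has degree $2\nu-j$, and we write $\bP_\ell$ and $\bT_\ell$ for the parts of weight $\ell$. They are quantized after multiplication by a radial function $\varrho(\xi)$ which vanishes near $0$ and equals $1$ for $|\xi|\ge1$.

By Seeley's construction \cite{Seeley}, the term of degree $2z-j$ in the symbol of $(-\Delta_h)^z$ is $|\xi|_h^{2z}$ times a universal polynomial in $z$, $\xi$, $|\xi|_h^{-2}$, $h^{-1}$ and derivatives of $h$ of total order $j$. This polynomial has parity $(-1)^j$ in $\xi$, and the same parity holds for the powers of $\Lambda$. We draw two conclusions.
\begin{itemize}
\item $\bT_\ell$ has parity $(-1)^\ell$ under $(x,\xi)\mapsto(-x,-\xi)$.
\item For $\ell<n$, $\bP_\ell$ is a universal $O(n)$-equivariant polynomial of weight $\ell$ in the curvature of $h_y$ and its covariant derivatives at $y$.
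\end{itemize}
In particular, $\bP_0=|\xi|^{2\nu}$, $\bP_1=0$, and $\bP_2$ is linear in $W(y)$.

\subsection*{Energy of a Bubble}
Let $\psi$ be a radial cutoff with small support, equal to $1$ near $0$. Put $G_\e=\psi V_\e$ and $\eta=\e^{\frac n2-\nu}$. For $\ell>0$ let
\[
\omega_\ell=\begin{cases}\e^\ell&\text{if }\ell<n-2\nu,\\ \e^\ell\log(1/\e)&\text{if }\ell=n-2\nu,\\ \eta^2&\text{if }\ell>n-2\nu.\end{cases}
\]
With the unitary Fourier transform,
\[
\hat V_\e(\xi)=c\,\eta\,|\xi|^{-2\nu}(\e|\xi|)^\nu K_\nu(\e|\xi|).
\]
The functions $\eta^{-1}(1-\psi)V_\e$ form a bounded family of symbols of order $2\nu-n$ in $x$. Hence, away from $\xi=0$, the difference $\hat G_\e-\hat V_\e$ is $O(\eta|\xi|^{-N})$ with all derivatives, for every $N$. We also get
\begin{equation}\label{eq:sizes}
\|G_\e-V_\e\|_{\dot H^\nu}=O(\eta),\qquad\|G_\e\|^2_{H^{\nu-\ell/2}}\asymp\omega_\ell,\qquad N_\e:=\int_{|\xi|\ge1}|\xi|^{2\nu-4}\hat V_\e^2\,d\xi\asymp\omega_4.
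\end{equation}

\begin{lemma}\label{lem:four}
If $n\ge2\nu+4$, then $\gen{G_\e,\bP_4G_\e}=-\kappa|W(y)|^2N_\e+O(\eta^2)$, and $\kappa>0$.
\end{lemma}

\begin{proof}
Since $G_\e$ is radial, we may average $\bP_4$ over $O(n)$. The coefficients of the average are scalar curvature invariants of weight four, and by the choice of $h_y$ they are universal multiples of $|W(y)|^2$. We may therefore compute on any closed Ricci flat manifold which is not flat, such as $K3\times T^{n-4}$. There $P^0=(-\Delta_h)^\nu$.

In normal coordinates of such a metric, $\theta=1+\theta_4+O(|x|^5)$, where $\theta_4=-\frac1{180}R_{iajb}R_{icjd}x^ax^bx^cx^d$ \cite[Section 5]{LP}. The spherical mean of $\theta_4$ is $-\frac{|W|^2}{120n(n+2)}|x|^4$. We have $\bP=\theta^{\nu/n}L^\nu\theta^{\nu/n}$, where
\[
L=\theta^{1/2}(-\Delta_h)\theta^{-1/2}=-\p_ih^{ij}\p_j+\tfrac12\Delta\theta_4+O(|x|^3).
\]
By the Gauss lemma, $\p_ih^{ij}\p_j$ acts as $\Delta$ on radial functions. Let $v$ be radial with $\hat v\in C_c^\oo(\R^n\setminus0)$, so that no factor $\varrho$ is needed. If $\nu$ is replaced by any positive integer, the weight four part of $\theta^{\nu/n}L^\nu\theta^{\nu/n}$ thus satisfies
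\[
\gen{v,\bP_4v}=\frac{2\nu}n\gen{\theta_4v,(-\Delta)^\nu v}+\frac12\sum_{i+j=\nu-1}\gen{(\Delta\theta_4)(-\Delta)^iv,(-\Delta)^jv}.
\]
Replace $\theta_4$ by its mean, pass to Fourier transforms and integrate by parts. Using $\Delta|x|^4=4(n+2)|x|^2$ and $\sum_{i+j=\nu-1}ij=\frac16\nu(\nu-1)(\nu-2)$, we obtain
\begin{equation}\label{eq:P4}
\gen{v,\bP_4v}=-\frac{\nu|W|^2}{60n}\Big[J_1+J_2-(\nu-1)\big(n+\tfrac43(\nu-2)\big)J_3\Big],
\end{equation}
where
\[
J_1=\frac1{n(n+2)}\int\hat v\,\Delta_\xi^2(|\xi|^{2\nu}\hat v),\qquad J_2=\int|\xi|^{2\nu-2}|\nabla\hat v|^2,\qquad J_3=\int|\xi|^{2\nu-4}\hat v^2.
\]
As functions of $\nu$, both sides of \eqref{eq:P4} are finite sums of terms $\nu^m\int|\xi|^{2\nu}c(\xi)\,d\xi$ with $c\in C_c^\oo(\R^n\setminus0)$. By Carlson's theorem, \eqref{eq:P4} holds for all $\nu$.

By approximation, \eqref{eq:P4} applies to $\hat v=\varrho\hat V_\e$. So, up to $O(\eta^2)$, the number $\gen{G_\e,\bP_4G_\e}$ is given by \eqref{eq:P4} with $\hat v=\hat V_\e$ and the integrals taken over $|\xi|\ge1$.

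Put $b=\frac n2-2$, and suppose first that $b>\nu$. The integrals can then be extended to $\R^n$ at a cost of $O(\eta^2)$. Since $(-\Delta)^\nu V_1=cV_1^{p-1}$, a beta integral gives
\[
\gen{|x|^4V_1,(-\Delta)^\nu V_1}=\frac{n(n+2)}{(n-2)(n-4)}\int|\xi|^{2\nu}\hat V_1^2.
\]
We use this together with $(t^{-\nu}K_\nu)'=-t^{-\nu}K_{\nu+1}$ and the formula \cite[6.576.4]{GR}
\[
\int_0^\oo t^{2a-1}K_\mu(t)^2\,dt=\frac{2^{2a-3}}{\Gamma(2a)}\Gamma(a)^2\Gamma(a+\mu)\Gamma(a-\mu),\qquad a>\mu\ge0.
\]
The result is
\begin{equation}\label{eq:ratios}
\frac{J_1}{J_3}=\frac{(b^2-\nu^2)((b+1)^2-\nu^2)}{(2b+1)(2b+3)},\qquad\frac{J_2}{J_3}=\frac{2b(b+\nu)(b+\nu+1)}{2b+1}.
\end{equation}

If $b=\nu$, each integral over $|\xi|\ge1$ has the form $\eta^2(c\log(1/\e)+O(1))$. The constants $c$ are found by replacing $\hat V_\e$ with its leading term, a multiple of $\eta|\xi|^{-2\nu}$. Their ratios are $0$ and $4\nu^2$, again in agreement with \eqref{eq:ratios}.

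Let $m=b(b+2)=\frac14n(n-4)$. By \eqref{eq:ratios}, the bracket in \eqref{eq:P4} equals
\[
\frac{\nu^4+4+m(5m-\frac{10}3\nu^2)+(\frac{25}3m-5\nu^2)}{(n-1)(n-3)}\,N_\e+O(\eta^2).
\]
This gives \eqref{eq:kappa}. The numerator is positive because $m>\nu^2$.
\end{proof}

\begin{proposition}\label{prop:bubble}
For all $g$ supported in $\operatorname{supp}\psi$,
\begin{align}
|\gen{g,EG_\e}|&\le C\omega_6^{1/2}\|g\|_{H^\nu},\label{eq:linear}\\
\gen{G_\e,EG_\e}&=\big(\Phi(y)-\kappa|W(y)|^2\big)N_\e+O(\omega_6).\label{eq:quadratic}
\end{align}
If $M$ is locally conformally flat and $\Phi=0$, then $\omega_6$ can be replaced by $\eta^2$.
\end{proposition}

\begin{proof}
Say that an operator with compactly supported kernel has weight at least $\ell$ if it is a finite sum of terms $x^\alpha Q_\alpha$, with $Q_\alpha$ of order $2\nu-\ell+|\alpha|$. For such an operator $Q$ we claim that
\begin{equation}\label{eq:weight}
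|\gen{G_\e,QG_\e}|\le C\omega_\ell,\qquad\|QG_\e\|^2_{H^{-\nu}}\le C\omega_{2\ell}.
\end{equation}
Indeed, for every $N\ge0$ the family $\e^N\eta^{-1}\hat G_\e$ is bounded in the symbol class $S^{-2\nu-N}$. Pseudodifferential operators act continuously on distributions conormal to the origin \cite[Section 18.2]{Hormander}, and multiplication by $x^\alpha$ lowers the order by $|\alpha|$. Therefore
\[
|\widehat{QG_\e}(\xi)|\le C_N\,\eta\,(1+|\xi|)^{-\ell}(1+\e|\xi|)^{-N},
\]
and \eqref{eq:weight} follows by integration.

By Taylor's formula, near $\operatorname{supp}\psi$ the operator $E$ equals $\bP_2+\bT_3+\bT_4+\bT_5$ plus an operator of weight at least $6$. For fixed $x$, the number $(\bP_2G_\e)(x)$ is a linear function of $W(y)$ which is invariant under the stabilizer of $x$ in $O(n)$. Every contraction of a Weyl tensor with copies of $x$ and the metric vanishes, so $\bP_2G_\e=0$. Now \eqref{eq:linear} follows from \eqref{eq:weight} with $\ell=3$.

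By parity, $\bT_3$ and $\bT_5$ do not contribute to \eqref{eq:quadratic}. If $n<2\nu+4$, then $\omega_4=\eta^2=\omega_6$ and we are done. Otherwise $\bT_4=\bP_4+\Phi(y)|\xi|^{2\nu-4}$, and Lemma \ref{lem:four} gives \eqref{eq:quadratic}. In the locally conformally flat case with $\Phi=0$, the operator $E$ has order at most $2\nu-n$ in the chart, and we apply \eqref{eq:weight} with $\ell=n$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection*{Proof of Theorem \ref{thm:energy}}
For odd $\g$ we have $\mcR(U)=\|s(A)u\|^2_{L^2}$, so (2) follows from \eqref{eq:identity}.

Assume \eqref{eq:nonres} and $q\ge0$ on $\sigma(A)$. If $\g\notin\N$, then $\mcR\ge0$ by the spectral theorem. If $\g$ is even, then $s$ has no zero on $\sigma(A)$, so $A\ge0$, and $\mcR\ge0$ by \eqref{eq:cutoff}. Proposition \ref{prop:identity} now gives \eqref{eq:trace} and the value of the infimum.

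If equality holds, then $U$ is a minimizer, and compactly supported variations give $L_{2k}U=0$. Conversely, let $q(A)u=0$. If $\g\notin\N$, then $u-\tilde u$ is in the $L^2$ kernel of $q(A)$. If $\g\in\N$, then $A^\iota s(A)u$ is in the $L^2$ kernel of $s(A)$. These kernels are trivial by \eqref{eq:nonres}, so $\mcR(U)=0$.

Finally, suppose $q$ is negative somewhere on $\sigma(A)$. Since $C_c^\oo(X)$ is a core, there is $v\in C_c^\oo(X)$ with $\int_Xv\,q(A)v<0$. Adding large multiples of $v$ to $u$ sends the energy to $-\oo$ and changes no boundary value.\qed

\subsection*{The Inequality on the Boundary}
We keep the notation of Section \ref{sec:weyl}. For $t<\nu$, consider the inequality
\begin{equation}\label{eq:bdry}
S\|f\|^2_{L^p}\le\gen{f,P_\nu f}+\int_M\Phi\,|\Lambda^{\nu-2}f|^2+C\|f\|^2_{H^t},\qquad f\in C^\oo(M).
\end{equation}

\begin{theorem}\label{thm:bdry}
Let $0<\nu<\frac n2$, and let $P_\nu$ be defined using $A$ or $A^\sharp$.
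\begin{enumerate}
\item If $\Phi=\kappa|W|^2$, then \eqref{eq:bdry} holds for $t=\nu-3$ and some $C$. It holds for every $t$ if $n<2\nu+6$ or $M$ is locally conformally flat.
\item The inequality \eqref{eq:bdry} never holds with a constant larger than $S$. If it holds with $t<\nu-2$, and $n\ge2\nu+4$, then $\Phi\ge\kappa|W|^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (2), take the function represented by $G_\e$ in the chart $x_y$. Fix $s$ with $\nu-\frac n2<s<2\nu-\frac n2$, so that $\|G_\e\|_{H^s}=O(\eta)$. The deficit in \eqref{eq:lieb} vanishes to second order at $V_\e$, so it is $O(\eta^2)$ at $G_\e$. By \eqref{eq:local}, \eqref{eq:sizes} and \eqref{eq:quadratic}, the right side of \eqref{eq:bdry} minus the left side is
\[
\big(\Phi(y)-\kappa|W(y)|^2\big)N_\e+O(\omega_6+\omega_{2(\nu-t)}).
\]
This tends to zero, which proves the first claim. If $t<\nu-2$ and $n\ge2\nu+4$, the error is $o(N_\e)$, which proves the second.

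Suppose (1) fails. Then there are $f_i$ with $\|f_i\|_{L^p}=1$ and
\begin{equation}\label{eq:contra}
\gen{f_i,Tf_i}+\gen{f_i,(P_\nu-P^0)f_i}+i\|f_i\|^2_{H^t}<S.
\end{equation}
By G\aa rding's inequality and \eqref{eq:local}, $f_i$ is bounded in $H^\nu$ and tends to zero in every weaker Sobolev norm. The principal symbol of $E$ vanishes at $x=0$. So for each $\sigma>0$ there is a radius $\rho$ such that
\begin{equation}\label{eq:garding}
|\gen{g,Eg}|\le\sigma\|g\|^2_{\dot H^\nu}+C\|g\|^2_{H^t}\quad\text{if }\operatorname{supp}g\subset\{|x|\le\rho\}.
\end{equation}

\textbf{Step 1: concentration} (compare \cite{Lions}). Let $\varphi_i$ be any weakly null sequence in $H^\nu$. If the $\chi_a$ are smooth and $\sum_a\chi_a^2=1$, then
\[
\gen{\varphi_i,T\varphi_i}=\sum_a\gen{\chi_a\varphi_i,T\chi_a\varphi_i}+o(1).
\]
Taking fine partitions and using \eqref{eq:garding}, \eqref{eq:lieb} and the triangle inequality in $L^{p/2}$, we get $\gen{\varphi_i,T\varphi_i}\ge S\|\varphi_i\|^2_{L^p}-o(1)$.

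Pass to a subsequence for which $|f_i|^pdvol_h$ converges to a probability measure $\mu$. For any pair with $\chi_1^2+\chi_2^2=1$, apply the last inequality to $\chi_1f_i$ and $\chi_2f_i$. With \eqref{eq:contra} this gives
\[
\|\chi_1^2\|_{L^{p/2}(\mu)}+\|\chi_2^2\|_{L^{p/2}(\mu)}\le1.
\]
So equality holds in Minkowski's inequality, and $\chi_1^2$ is constant $\mu$-almost everywhere. As the pair is arbitrary, $\mu$ is the Dirac mass at a point $y_0$. If $\chi_1=1$ near $y_0$, it follows that $\gen{\chi_1f_i,T\chi_1f_i}\to S$ and $\gen{\chi_2f_i,T\chi_2f_i}\to0$. In particular, $f_i\to0$ in $H^\nu_{\rm loc}(M\setminus\{y_0\})$.

Let $\psi=\psi_0(x/\rho)$, where $\psi_0$ is a fixed radial cutoff supported in the unit ball and $\rho$ will be chosen in Step 3. Fix a pair $\chi_1,\chi_2\ge0$ with $\chi_1=1$ near $y_0$, such that $\psi(x_y)=1$ on $\operatorname{supp}\chi_1$ for all $y$ near $y_0$.

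\textbf{Step 2: choice of the center.} The continuous maps
\[
y\longmapsto\int_M\frac{x_y}{|x_y|}\,|\chi_1f_i|^p\,dvol_h\in\R^n
\]
converge to $x_y(y_0)/|x_y(y_0)|$, locally uniformly on a punctured neighborhood of $y_0$. The limit has degree $\pm1$ on small spheres about $y_0$. Hence these maps have zeros $y_i\to y_0$. Let $g_i$ represent $\chi_1f_i$ in the chart $x_{y_i}$, so that
\begin{equation}\label{eq:center}
\int_{\R^n}\frac x{|x|}\,|g_i|^p\,dx=0.
\end{equation}
Up to $o(1)$ in $H^\nu$, the function $g_i$ is supported in an arbitrarily small ball. So $\gen{g_i,Eg_i}\to0$ by \eqref{eq:garding}, and the deficit
\[
\mathcal D_i=\|g_i\|^2_{\dot H^\nu}-S\|g_i\|^2_{L^p}
\]
tends to zero. Theorem \ref{thm:CFW} gives $\alpha_i,\e_i,z_i$ with $\|g_i-\alpha_iV_{\e_i}(\cdot-z_i)\|^2_{\dot H^\nu}\le C\mathcal D_i$. In particular, $|\alpha_i|\to\|V_1\|_{L^p}^{-1}$.

The vector $\int\frac x{|x|}V_1(x-z)^p\,dx$ is the gradient of the radial function $z\mapsto\int|x+z|V_1(x)^p\,dx$, whose Hessian is positive definite. Its length is therefore at least $c\min(|z|,1)$. By \eqref{eq:center}, $|z_i|/\e_i\le C\mathcal D_i^{1/2}$ for large $i$, so we may discard the translation. Thus
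\begin{equation}\label{eq:split}
g_i=\alpha_iV_{\e_i}+\zeta_i,\qquad\mathcal D_i\ge c_1\|\zeta_i\|^2_{\dot H^\nu},
\end{equation}
where $c_1>0$ depends only on $n$ and $\nu$. Since $|g_i|^p$ concentrates at the origin, $\e_i\to0$. Multiplying by $\psi$, we also have $g_i=\alpha_iG_{\e_i}+\psi\zeta_i$.

\textbf{Step 3: expansion of the energy.} Put
\[
\delta_i=\|G_{\e_i}\|_{H^t},\qquad Y_i=\|\zeta_i\|^2_{\dot H^\nu}+\|\chi_2f_i\|^2_{H^\nu},\qquad Z_i=\|f_i\|^2_{H^t}+\delta_i^2.
\]
Then $\eta_i=\e_i^{\frac n2-\nu}\le C\delta_i$ and $\|\psi\zeta_i\|^2_{H^t}\le CZ_i$. In each case of (1), Proposition \ref{prop:bubble} holds with $\delta_i^2$ in place of $\omega_6$, by \eqref{eq:sizes}. Call a quantity \emph{negligible} if, for every $\sigma'>0$, its absolute value is at most $\sigma'Y_i+C_{\sigma'}Z_i$ for large $i$.

Since $\Phi=\kappa|W|^2$, both $\gen{G_{\e_i},EG_{\e_i}}$ and $\gen{\psi\zeta_i,EG_{\e_i}}$ are negligible. By scaling, the norm of multiplication by $\psi$ on $\dot H^\nu$ does not depend on $\rho$. By \eqref{eq:garding}, we can thus choose $\rho$ at the outset so that
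\[
|\gen{\psi\zeta_i,E\psi\zeta_i}|\le\tfrac12c_1\|\zeta_i\|^2_{\dot H^\nu}+CZ_i.
\]
Using \eqref{eq:split}, and G\aa rding's inequality for $\chi_2f_i$, we obtain
\begin{equation}\label{eq:lower}
\gen{\chi_1f_i,T\chi_1f_i}+\gen{\chi_2f_i,T\chi_2f_i}-S\|g_i\|^2_{L^p}\ge cY_i-CZ_i.
\end{equation}

Let $\chi_3$ vanish near $y_0$ and equal $1$ near $\operatorname{supp}\chi_2$. Away from the origin $G_{\e_i}=O(\eta_i)$ in $C^\oo$, so $\|\chi_3f_i\|^2_{H^\nu}\le C(Y_i+\delta_i^2)$. There are three further errors, and each is negligible.
\begin{itemize}
\item The operator $Q=T-\chi_1T\chi_1-\chi_2T\chi_2$ has order at most $2\nu-1$ and equals $\chi_3Q\chi_3$ modulo smoothing operators. So $\gen{f_i,Qf_i}$ is negligible, by interpolation.
\item With $s$ as in the proof of (2), \eqref{eq:local} gives
\[
|\gen{f_i,(P_\nu-P^0)f_i}|\le C\big(\eta_i^2+\|\psi\zeta_i\|^2_{H^s}+\|\chi_2f_i\|^2_{H^s}\big).
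\]
This is negligible because $s<\nu$.
\item We have $0\le1-\|g_i\|^2_{L^p}\le C\|\chi_3f_i\|^p_{L^p}=o(\|\chi_3f_i\|^2_{H^\nu})$, because $p>2$.
\end{itemize}
Therefore \eqref{eq:contra} and \eqref{eq:lower} yield, for large $i$,
\[
cY_i+(i-C)\|f_i\|^2_{H^t}\le C\delta_i^2.
\]

\textbf{Step 4: conclusion.} We now have $\|\psi\zeta_i\|_{H^\nu}=O(\delta_i)$ and $\|g_i\|_{H^t}=o(\delta_i)$. By Rellich's theorem, a subsequence of
\[
\delta_i^{-1}G_{\e_i}=(\alpha_i\delta_i)^{-1}(g_i-\psi\zeta_i)
\]
converges in $H^t$ to some $G_\oo\in H^\nu$, and $\|G_\oo\|_{H^t}=1$. On the other hand, $\eta_i^{-1}G_{\e_i}\to\psi|x|^{2\nu-n}$ in $L^1$, and $\eta_i/\delta_i$ is bounded. So $G_\oo$ is a nonzero multiple of $\psi|x|^{2\nu-n}$. This function is not in $L^p$, hence not in $H^\nu$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:sobolev}}
Since $A^\sharp\ge0$, Proposition \ref{prop:identity} applies to $A^\sharp$, and $\mcR^\sharp\ge0$. Choose smooth compact domains $K_0$ and $K$ with $\operatorname{supp}\Theta\subset\operatorname{int}K_0$ and $K_0\subset\operatorname{int}K$. We claim that
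\begin{equation}\label{eq:coercive}
\|u\|^2_{H^k(K_0)}\le C\big(\mcR^\sharp(U)+\|u\|^2_{L^2(K)}\big).
\end{equation}
If $\g\notin\N$, then $q(A^\sharp)\ge c(1+A^\sharp)^k$, so $\mcR^\sharp(U)\ge c\|u-\tilde u^\sharp\|^2_{H^k(K)}$. Also $q(A^\sharp)\tilde u^\sharp=0$, so $\|\tilde u^\sharp\|_{H^k(K_0)}\le C\|\tilde u^\sharp\|_{L^2(K)}$. These two bounds give \eqref{eq:coercive}. If $\g\in\N$, then $\mcR^\sharp(U)\ge c\|s(A^\sharp)u\|^2_{H^\iota(K)}$, by Lemma \ref{lem:sharp} when $\iota=1$. Since $s(A^\sharp)$ is elliptic of order $k-\iota$, \eqref{eq:coercive} again follows.

The operator $q(A^\sharp)-q(A)$ has order at most $2k-2$, and its coefficients are supported in $\operatorname{supp}\Theta$. By interpolation and \eqref{eq:coercive},
\[
|\mcE_{2\g}(U)-\mcE^\sharp_{2\g}(U)|\le C\|u\|^2_{H^{k-1}(K_0)}\le\mcR^\sharp(U)+C\|u\|^2_{L^2(K)}.
\]
Together with \eqref{eq:identity} for $A^\sharp$, this gives
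\begin{equation}\label{eq:twosided}
-C\|u\|^2_{L^2(K)}\le\mcE_{2\g}(U)-\sum_\nu\varsigma_\nu\gen{f_\nu,P^\sharp_\nu f_\nu}\le2\mcR^\sharp(U)+C\|u\|^2_{L^2(K)}.
\end{equation}
The left inequality and Theorem \ref{thm:bdry}(1) prove \eqref{eq:main} and (3).

For (1) and (2), fix $\nu$, prescribe $f_\nu=f$, and let the other traces vanish. We may enlarge $K$ freely. By Proposition \ref{prop:identity}, we can take $u=\mcP^\sharp_\nu f$ on $K$ with $\mcR^\sharp(U)$ arbitrarily small. By \eqref{eq:interior} and the right inequality in \eqref{eq:twosided}, an improvement of \eqref{eq:main} would give the same improvement of \eqref{eq:bdry} for $P^\sharp_\nu$. This is excluded by Theorem \ref{thm:bdry}(2). Here we use that a continuous weight which is smaller than $\kappa|W|^2$ at a point is dominated by a smooth weight with the same property.

For (4), if $q\ge0$ on $\sigma(A)$, combine Theorems \ref{thm:energy} and \ref{thm:bdry}. Otherwise some $U\in C_c^\oo(X)$ has negative energy, and the interior term is needed.\qed

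\subsection*{Proof of Corollary \ref{cor:L2}}
If $\nu\le2$, both boundary remainders for $f_\nu$ in \eqref{eq:main} are bounded by $C\|f_\nu\|^2_{L^2}$. If $\nu>\frac n2-2$, or if $M$ is locally conformally flat, the Weyl term vanishes and Theorem \ref{thm:sobolev}(3) applies. Conversely, suppose the inequality holds and some $\nu\in\mcN_\g$ satisfies $2<\nu\le\frac n2-2$. Then Theorem \ref{thm:sobolev}(2) with $t=0$ forces $W=0$, and $n>8$, so $M$ is locally conformally flat.\qed

\section{On the Spectral Assumption}\label{sec:spectral}

We make the condition $q\ge0$ on $\sigma(A)$ explicit, assuming \eqref{eq:nonres}. For odd $\g$ it is empty, and for even $\g$ it says that $\lambda_1(-\Delta_+)=\frac{n^2}4$. For $\g\notin\N$, list $\mcN_\g$ as $\nu_0<\dots<\nu_{k-1}$ and put $\nu_k=\oo$. The condition then says that $-\Delta_+$ has no eigenvalue $\frac{n^2}4-\mu^2$ with
\[
\mu\in(\nu_0,\nu_1)\cup(\nu_2,\nu_3)\cup\cdots.
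\]
In particular, it holds if
\[
\lambda_1(-\Delta_+)>\frac{n^2}4-\operatorname{dist}(\g,2\mathbb Z)^2.
\]
For $\g<2$ this is the hypothesis of Theorem \ref{thm:FLY}. For $\g>2$ it is stronger, and the following example shows that the weaker hypothesis does not suffice.

\begin{proposition}\label{prop:example}
Let $(\Sigma^5,g_\Sigma)$ be a closed hyperbolic manifold, let $X=\R\times\Sigma$ with $g_+=dt^2+\cosh^2t\,g_\Sigma$, and let $2<\g<\frac52$. Then the hypothesis of Theorem \ref{thm:FLY} holds, but $\mcE_{2\g}(U)<0$ for some $U\in C_c^\oo(X)$. All boundary values of this $U$ vanish, so \eqref{eq:trace} fails.
\end{proposition}

\begin{proof}
The metric $g_+$ is hyperbolic and conformally compact, with $n=5$. On functions of $t$ we have $\Delta_+=\p_t^2+5\tanh t\,\p_t$. The function $\phi=\cosh^{-4}t$ is positive, lies in $L^2(X)$ and satisfies $-\Delta_+\phi=4\phi$. Hence
\[
\lambda_1(-\Delta_+)=4>\tfrac{25}4-(4-\g)^2.
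\]
The corresponding eigenvalue of $A$ is $-\frac94$, and
\[
q(-\tfrac94)=\big(\g^2-\tfrac94\big)\big((\g-2)^2-\tfrac94\big)\big((4-\g)^2-\tfrac94\big)<0.
\]
It remains to approximate $\phi$ by compactly supported functions in the graph norm of $A^3$.
\end{proof}

\end{document}
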